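\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Rdd}{{\mathbb{R}^{2d}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\op}{op}

\title[Second order accuracy of the spectrogram density]
{A short Proof of Second Order Accuracy for the Spectrogram Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
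Keller, Lasser, and Ohsawa showed that a combination of the Husimi function and
first order Hermite spectrograms reproduces quantum expectation values up to an
error of second order in the semiclassical parameter. We prove this theorem by
Fourier inversion, the Cauchy--Schwarz inequality, and the scalar estimate
$0\le 1-(1+s)\e^{-s}\le s^2/2$. Neither a Taylor expansion of the observable nor
the Calder\'on--Vaillancourt theorem is needed. The argument covers all square
integrable states and all values of the parameter. It gives an explicit error
constant, which is optimal for observables with nonnegative Fourier transform.
A localized version of the computation bounds the error by supremum norms of
derivatives.
\end{abstract}

\maketitle

\section{Introduction}

In molecular quantum dynamics, a state is a function $\psi\in L^2(\Rd)$ that
oscillates on a small scale $\eps>0$. The quantities of interest are expectation
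values $\ip{\psi}{\op(a)\psi}$, where $\op(a)$ is the Weyl quantization of a
classical observable $a:\Rdd\to\R$. Each of them is the integral of $a$ against
the Wigner function
\[
\W_\psi(q,p) = (2\pi\eps)^{-d}\int_\Rd
\overline\psi(q+\tfrac y2)\,\psi(q-\tfrac y2)\,\e^{\ii y\cdot p/\eps}\dd y .
\]
This function usually changes sign, which obstructs the evaluation of the
integral by sampling. Gaussian smoothing produces the nonnegative Husimi function
\[
\Hu_\psi=\W_\psi*G,\qquad G(z)=(\pi\eps)^{-d}\e^{-|z|^2/\eps},
\qquad z=(q,p)\in\Rdd,
\]
at the price of an error of order $\eps$. Keller, Lasser, and Ohsawa
\cite{KLO16} introduced the corrected density
$\mu_\psi=\Hu_\psi-\frac\eps4\Delta\Hu_\psi$, which is a linear combination of
spectrograms and can therefore be sampled term by term. Their main result
\cite[Theorem~3.2]{KLO16} states that, for every Schwartz function $a$,
\begin{equation}\label{eq:intro}
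\Big|\ip{\psi}{\op(a)\psi}-\int_\Rdd a(z)\mu_\psi(z)\dd z\Big|
\le C\eps^2\|\psi\|^2,\qquad \psi\in L^2(\Rd),
\end{equation}
where $C$ involves only derivatives of $a$ of order at least four. Together with
Egorov's theorem, this is the basis of their method for propagating expectation
values along classical trajectories.

The proof in \cite{KLO16} rests on a comparison of Weyl and anti-Wick operators,
for which the authors refer to \cite[Proposition~2.4.3]{L10} and
\cite[Lemma~1]{KL13}. One Taylor expands the symbol inside the Gaussian
convolution, evaluates Gaussian moments, controls the derivatives of the
remainder uniformly in $\eps$, and obtains an operator bound from the
Calder\'on--Vaillancourt theorem. The extension to arbitrary order in \cite{K19}
and the account in \cite[\S6]{LL20} also proceed by Taylor expansion.

A plane wave $z\mapsto\e^{\ii\zeta\cdot z}$ shows why less is needed. Its
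quantization is unitary, so its expectation value has modulus at most
$\|\psi\|^2$. Gaussian smoothing multiplies this number by $\e^{-s}$, where
$s=\eps|\zeta|^2/4$, and the Laplacian correction multiplies it by $1+s$. The
error is thus at most $\|\psi\|^2$ times
\[
1-(1+s)\e^{-s}\le\tfrac12 s^2=\tfrac{\eps^2}{32}|\zeta|^4 .
\]
Our proof integrates this inequality over the plane waves that make up $a$. It
yields \eqref{eq:intro} for all $\eps>0$ with
\[
C=\tfrac1{32}\,\big\|\widehat{\Delta^2a}\big\|_{L^1};
\]
see Theorem~\ref{thm:main}. The scalar inequality replaces the multivariate
Taylor expansion and its remainder estimates, and the Cauchy--Schwarz inequality
replaces the Calder\'on--Vaillancourt theorem.

The ingredients are classical. Quantization by superposition of plane waves is
Weyl's original definition, see \cite[\S2.1]{F89}, and Cahill and Glauber
\cite{CG69} relate phase space distributions through Gaussian factors in their
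Fourier transforms. Lions and Paul \cite{LP93} compare Wigner and Husimi
functions by means of test functions with an integrable partial Fourier
transform. The closest argument we know is that of Ammari and Nier
\cite[Proposition~3.7]{AN08}, who use the Fourier representation to show that the
difference of the Weyl and anti-Wick operators tends to zero in norm when the
symbol is the Fourier transform of a bounded measure. A formal heat semigroup
reading of the expansion appears in \cite[Remark~2.8]{KLO16}. Our contribution is
the observation that the Fourier representation proves all of \eqref{eq:intro},
and does so with a sharp constant. None of the results just cited is used in the
proofs below.

\subsection{Outline}
In \S\ref{sec:psd} we write expectation values as Fourier integrals, and in
\S\ref{sec:main} we deduce the theorem. The whole proof consists of
Lemma~\ref{lem:fourier} and the paragraph following Theorem~\ref{thm:main}. The
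statement in \cite{KLO16} leaves open in which norm the derivatives of $a$ are
measured, while the proof there leads to supremum norms. For this reason,
\S\ref{sec:sup} adds a self-contained derivation of that form of the constant.
The examples in \S\ref{sec:examples} establish sharpness and the exactness for
cubic polynomials.

\section{Phase space distributions and plane waves}\label{sec:psd}

Throughout, $\eps>0$ is arbitrary, and the inner product of $L^2(\Rd)$ is
antilinear in its first argument. The variable dual to $z=(q,p)$ is
$\zeta=(\xi,\eta)$. For a complex-valued Schwartz function $b$ on $\Rdd$ we
normalize the Fourier transform by
\[
\widehat b(\zeta)=(2\pi)^{-2d}\int_\Rdd b(z)\e^{-\ii\zeta\cdot z}\dd z,
\qquad
b(z)=\int_\Rdd\widehat b(\zeta)\e^{\ii\zeta\cdot z}\dd\zeta .
\]
The Weyl operator $\op(b)$ is the integral operator whose kernel is the Schwartz
function
\begin{equation}\label{eq:kernel}
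K_b(x,y)=(2\pi\eps)^{-d}\int_\Rd b(\tfrac{x+y}2,p)\,
\e^{\ii(x-y)\cdot p/\eps}\dd p .
\end{equation}

\subsection{Wigner functions}
For $\psi\in L^2(\Rd)$ we set
\[
\psi_\zeta(x)=\e^{\ii\xi\cdot x/2}\,\psi(x+\tfrac\eps2\eta),\qquad
F_\psi(q,\eta)=\overline\psi(q-\tfrac\eps2\eta)\,\psi(q+\tfrac\eps2\eta).
\]
Then $\|\psi_\zeta\|=\|\psi\|$, and the definitions read
\begin{equation}\label{eq:partial}
\begin{aligned}
\W_\psi(q,p)&=(2\pi)^{-d}\int_\Rd F_\psi(q,\eta)\e^{-\ii\eta\cdot p}\dd\eta,\\
\ip{\psi_{-\zeta}}{\psi_\zeta}&=\int_\Rd F_\psi(q,\eta)\e^{\ii\xi\cdot q}\dd q .
\end{aligned}
\end{equation}
By the Cauchy--Schwarz inequality, $\int|F_\psi|\dd\eta$ and $\int|F_\psi|\dd q$
are bounded functions of the remaining variable. In particular, $\W_\psi$ is
bounded. The following identity is standard.

\begin{lemma}\label{lem:fourier}
For all $\psi\in L^2(\Rd)$ and all Schwartz functions $b$,
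\[
\ip{\psi}{\op(b)\psi}=\int_\Rdd b(z)\W_\psi(z)\dd z
=\int_\Rdd\widehat b(\zeta)\,\ip{\psi_{-\zeta}}{\psi_\zeta}\dd\zeta .
\]
\end{lemma}

\begin{proof}
All three expressions equal $\iint B(q,\eta)F_\psi(q,\eta)\dd q\dd\eta$, where
\[
B(q,\eta)=(2\pi)^{-d}\int_\Rd b(q,p)\e^{-\ii\eta\cdot p}\dd p
=\int_\Rd\widehat b(\xi,\eta)\e^{\ii\xi\cdot q}\dd\xi .
\]
For the first, substitute $x=q-\frac\eps2\eta$ and $y=q+\frac\eps2\eta$, with
Jacobian $\eps^d$, in $\iint\overline\psi(x)K_b(x,y)\psi(y)\dd x\dd y$. For the
other two, insert \eqref{eq:partial} and apply Fubini's theorem, which is
justified by the bounds on $F_\psi$ above.
\end{proof}

\subsection{Husimi functions}
The Gaussian $G$ satisfies
\begin{equation}\label{eq:gauss}
\int_\Rdd G(z)\e^{-\ii\zeta\cdot z}\dd z=\e^{-s},\qquad
s=s(\zeta)=\tfrac\eps4|\zeta|^2 ,
\end{equation}
and we keep this meaning of $s$ from now on. Since $\W_\psi$ is bounded, the
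Husimi function $\Hu_\psi=\W_\psi*G$ is smooth, and its derivatives are obtained
by differentiating~$G$.

\section{The second order estimate}\label{sec:main}

We recall the density of Keller, Lasser, and Ohsawa and prove their theorem with
an explicit constant.

\begin{definition}\label{def:mu}
The \emph{spectrogram density} of $\psi\in L^2(\Rd)$ is
\[
\mu_\psi=\Hu_\psi-\tfrac\eps4\Delta\Hu_\psi=\W_\psi*k,
\qquad\text{where}\quad k=G-\tfrac\eps4\Delta G .
\]
\end{definition}

\begin{theorem}\label{thm:main}
For every Schwartz function $a$ on $\Rdd$, every $\eps>0$, and every
$\psi\in L^2(\Rd)$,
\[
\Big|\ip{\psi}{\op(a)\psi}-\int_\Rdd a(z)\mu_\psi(z)\dd z\Big|
\le\frac{\eps^2}{32}\,\big\|\widehat{\Delta^2a}\big\|_{L^1}\,\|\psi\|^2 .
\]
\end{theorem}

\begin{proof}
Since $k$ is an even Schwartz function and $\W_\psi$ is bounded, we have
$\int a\,\mu_\psi=\int(a*k)\,\W_\psi$. With $r=a-a*k$, Lemma~\ref{lem:fourier}
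therefore gives
\begin{equation}\label{eq:error}
\ip{\psi}{\op(a)\psi}-\int_\Rdd a\,\mu_\psi\dd z
=\int_\Rdd r\,\W_\psi\dd z
=\int_\Rdd\widehat r(\zeta)\,\ip{\psi_{-\zeta}}{\psi_\zeta}\dd\zeta .
\end{equation}
By \eqref{eq:gauss}, convolution with $k$ multiplies the Fourier transform by
$(1+s)\e^{-s}$, so
\begin{equation}\label{eq:multiplier}
\widehat r(\zeta)=\big(1-(1+s)\e^{-s}\big)\,\widehat a(\zeta)
=\widehat a(\zeta)\int_0^s t\,\e^{-t}\dd t .
\end{equation}
Hence
$|\widehat r\,|\le\frac12s^2|\widehat a|=\frac{\eps^2}{32}|\widehat{\Delta^2a}|$.
Inserting this and $|\ip{\psi_{-\zeta}}{\psi_\zeta}|\le\|\psi\|^2$ into
\eqref{eq:error} proves the claim.
\end{proof}

\begin{remark}
The constant is finite because $\Delta^2a$ is a Schwartz function, and it is
determined by the fourth derivatives of $a$. It can also be estimated without
reference to the Fourier transform. As $(1+|\zeta|)^{-d-1}$ is square integrable
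on $\Rdd$, the Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\big\|\widehat{\Delta^2a}\big\|_{L^1}
\le c_d\max_{|\alpha|\le d+1}\|\partial^\alpha\Delta^2a\|_{L^2}.
\]
Here and below, $c_d$ stands for constants that depend only on $d$.
\end{remark}

\begin{remark}
The same proof gives the error estimate of \cite[Theorem~1]{K19} for the
densities $\mu^N_\psi=\sum_{n<N}\frac1{n!}(-\frac\eps4\Delta)^n\Hu_\psi$,
$N\ge1$. The factor in \eqref{eq:multiplier} becomes
\[
1-\e^{-s}\sum_{n<N}\frac{s^n}{n!}
=\int_0^s\frac{t^{N-1}\e^{-t}}{(N-1)!}\dd t\le\frac{s^N}{N!},
\]
so the error is at most
$\frac{\eps^N}{4^NN!}\|\widehat{\Delta^Na}\|_{L^1}\|\psi\|^2$.
\end{remark}

\subsection{The density in terms of spectrograms}
For sampling, one uses a second formula for $\mu_\psi$, due to
\cite[Proposition~3.4]{KLO16}. We verify it, so that Theorem~\ref{thm:main} is
available for either description of the density. Let
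\[
g_0(x)=(\pi\eps)^{-d/4}\e^{-|x|^2/(2\eps)},\qquad
\varphi_j(x)=\sqrt{2/\eps}\;x_j\,g_0(x),\qquad j=1,\dots,d .
\]

\begin{proposition}
Every $\psi\in L^2(\Rd)$ satisfies
\[
\mu_\psi=(1+\tfrac d2)\,\W_\psi*\W_{g_0}
-\tfrac12\sum_{j=1}^d\W_\psi*\W_{\varphi_j}.
\]
\end{proposition}

\begin{proof}
We have $F_{g_0}(q,\eta)=(\pi\eps)^{-d/2}\e^{-|q|^2/\eps-\eps|\eta|^2/4}$ and
\[
F_{\varphi_j}=\big(\tfrac2\eps q_j^2-\tfrac\eps2\eta_j^2\big)F_{g_0}
=F_{g_0}+\tfrac\eps2\big(\partial_{q_j}^2-\eta_j^2\big)F_{g_0}.
\]
By \eqref{eq:partial}, $\W_{g_0}=G$ and
$\W_{\varphi_j}=G+\frac\eps2(\partial_{q_j}^2+\partial_{p_j}^2)G$. Summation over
$j$ gives $(1+\frac d2)\W_{g_0}-\frac12\sum_j\W_{\varphi_j}=k$.
\end{proof}

\section{Bounds by supremum norms}\label{sec:sup}

To measure the derivatives of $a$ in the supremum norm, we multiply the plane
waves by Gaussians and use the Cauchy--Schwarz inequality once more. The
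resulting lemma is a form of the Calder\'on--Vaillancourt bound. Its proof adapts
the time-frequency approach of \cite{GH99} and \cite[\S3]{G06} to Sj\"ostrand's
symbol class \cite{S94}, and we do not try to minimize the number of derivatives.
We write
\[
\|b\|_*=\max_{|\alpha|\le2d+1}\|\partial^\alpha b\|_{L^\infty}.
\]

\begin{lemma}\label{lem:local}
For all $\psi\in L^2(\Rd)$ and all Schwartz functions $b$,
\[
\Big|\int_\Rdd b\,\W_\psi\dd z\Big|\le c_d\,(1+\eps)^d\,\|b\|_*\,\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
For $w=(u,v)\in\Rdd$ let $g_w(x)=\e^{\ii v\cdot x/\eps}g_0(x-u)$, and consider
the symbol $f(z)=\e^{\ii\zeta\cdot z}G(z-w)$. In the variables
$X=x+\frac\eps2\eta$ and $Y=y-\frac\eps2\eta$, the Gaussian integral
\eqref{eq:kernel} and the parallelogram law give
\begin{align*}
(2\pi\eps)^dK_f(x,y)
&=(\pi\eps)^{-d/2}\,\e^{\frac\ii2\xi\cdot(X+Y)+\frac\ii\eps v\cdot(X-Y)}\,
\e^{-\frac1{4\eps}(|X+Y-2u|^2+|X-Y|^2)}\\
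&=\e^{\frac\ii2\xi\cdot(X+Y)}\,g_w(X)\,\overline{g_w}(Y).
\end{align*}
By Lemma~\ref{lem:fourier}, it follows that
\[
M(w,\zeta):=\int_\Rdd\e^{\ii\zeta\cdot z}G(z-w)\W_\psi(z)\dd z
=(2\pi\eps)^{-d}\ip{\psi_{-\zeta}}{g_w}\ip{g_w}{\psi_\zeta}.
\]
Plancherel's theorem in $v$, followed by integration in $u$, shows that
$\int|\ip{g_w}{\phi}|^2\dd w=(2\pi\eps)^d\|\phi\|^2$ for all $\phi\in L^2(\Rd)$.
Thus, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:M}
\int_\Rdd|M(w,\zeta)|\dd w\le\|\psi\|^2,\qquad\zeta\in\Rdd .
\end{equation}

Now put $b_w(z)=b(z)\e^{-|z-w|^2}$, so that
$b(z)=(1+\eps)^d\int b_w(z)G(z-w)\dd w$. Fourier inversion for $b_w$ and Fubini's
theorem yield
\begin{equation}\label{eq:local}
\int_\Rdd b\,\W_\psi\dd z
=(1+\eps)^d\int_\Rdd\int_\Rdd\widehat{b_w}(\zeta)\,M(w,\zeta)\dd\zeta\dd w .
\end{equation}
For $|\alpha|\le2d+1$, the product rule gives
$|\zeta^\alpha\widehat{b_w}(\zeta)|\le\|\partial^\alpha b_w\|_{L^1}
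\le c_d\|b\|_*$. Hence
$|\widehat{b_w}(\zeta)|\le c_d\|b\|_*(1+|\zeta|)^{-2d-1}$ uniformly in $w$. We
insert this into \eqref{eq:local}, integrate in $w$ using \eqref{eq:M}, and then
integrate in $\zeta$.
\end{proof}

\begin{proposition}\label{prop:sup}
For every Schwartz function $a$, every $0<\eps\le1$, and every
$\psi\in L^2(\Rd)$,
\[
\Big|\ip{\psi}{\op(a)\psi}-\int_\Rdd a(z)\mu_\psi(z)\dd z\Big|
\le c_d\,\eps^2\,\|\Delta^2a\|_*\,\|\psi\|^2 .
\]
\end{proposition}

\begin{proof}
The integral in \eqref{eq:multiplier} equals $s^2\int_0^1t\,\e^{-ts}\dd t$. By
\eqref{eq:gauss} and Fourier inversion,
\[
r(z)=\frac{\eps^2}{16}\int_0^1\int_\Rdd
t\,G(w)\,(\Delta^2a)(z-\sqrt t\,w)\dd w\dd t .
\]
Since $G$ is a probability density,
$\|r\|_*\le\frac{\eps^2}{32}\|\Delta^2a\|_*$. Now apply Lemma~\ref{lem:local} to
the middle term of \eqref{eq:error}.
\end{proof}

\section{Examples}\label{sec:examples}

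We close with two cases in which the error \eqref{eq:error} can be evaluated.

\subsection{Gaussian wave packets}
For $\psi=g_0$, formula \eqref{eq:partial} gives
$\ip{\psi_{-\zeta}}{\psi_\zeta}=\e^{-s}$. By \eqref{eq:error},
\eqref{eq:multiplier}, and dominated convergence,
\[
\lim_{\eps\to0}\frac1{\eps^2}
\Big(\ip{g_0}{\op(a)g_0}-\int_\Rdd a\,\mu_{g_0}\dd z\Big)
=\frac1{32}\int_\Rdd|\zeta|^4\,\widehat a(\zeta)\dd\zeta
=\frac{\Delta^2a(0)}{32},
\]
in agreement with the leading term of the energy error in \cite[\S6.2]{KLO16}. If
$\widehat a\ge0$, as for $a(z)=\e^{-|z|^2}$, the limit equals
$\frac1{32}\|\widehat{\Delta^2a}\|_{L^1}$. For every such observable and in every
dimension, Theorem~\ref{thm:main} therefore gives the smallest constant $C$ for
which \eqref{eq:intro} holds for all $\eps$ and $\psi$.

\subsection{Polynomial observables}
Let $\psi$ be a Schwartz function. Then $\W_\psi$ is a Schwartz function as well,
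and for a polynomial $a$ the expectation value of $\op(a)$ is given by
$\int a\,\W_\psi$. The first equality in \eqref{eq:error} thus remains valid.
Since $(1+s)\e^{-s}=1+O(|\zeta|^4)$, the kernel $k$ has integral one and
vanishing moments of orders one, two, and three. If $a$ has degree at most three,
then $a*k=a$ and the error is zero, as stated in \cite[Remark~3.3]{KLO16}.

\end{document}
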